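\documentclass[11pt,twoside,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rd}{\mathbb{R}^{3}}
\newcommand{\Cc}{\mathcal{C}_c^{\infty}(\Rd,\C^2)}
\newcommand{\Ccc}{\mathcal{C}_c^{\infty}(\Rd,\C^4)}
\newcommand{\sn}{\sigma\cdot\nabla}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\av}[1]{\left[#1\right]_r}

\numberwithin{equation}{section}

\begin{document}

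\title[Sharp Hardy-Dirac inequalities without radial symmetry]{Distinguished self-adjoint extensions via sharp Hardy-Dirac inequalities for two arbitrary charge distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a Hardy-Dirac inequality whose two weights are the Coulomb potentials of two arbitrary finite positive measures. The constant and the range of total charges are optimal, and coinciding point charges are the only extremal configuration. For Dirac operators with the corresponding diagonal potentials we obtain a distinguished self-adjoint extension, critical coupling included, and the optimal spectral gap. Taking equal measures gives a short proof of the concentration conjecture of Esteban, Lewin and S\'er\'e, recently settled by Ammari and Qiu.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

This paper is concerned with the Dirac operator $H_V=-i\alpha\cdot\nabla+m\beta-V$ in $L^2(\Rd,\C^4)$, where $m>0$,
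$$\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad \beta=\begin{pmatrix}\I_2&0\\0&-\I_2\end{pmatrix},\qquad V=\begin{pmatrix}w_1\I_2&0\\0&w_2\I_2\end{pmatrix},$$
$\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices and $w_1,w_2\geq0$. When $V$ has Coulomb singularities, $H_V$ may have many self-adjoint realizations. Esteban and Loss \cite{EL} showed for $w_1=w_2$ that a Hardy-type inequality, such as the one in \cite{DES1}, singles out one of them. Abstract versions of their construction are given in \cite{SST,DES2}. For matrix-valued potentials with one Coulomb singularity see \cite{ADV,CP,CPV}, and for the older literature see \cite{T}.

Our starting point is the work of Arrizabalaga \cite{A}. For radial weights $V_1,V_2\geq0$ put
\begin{equation}\label{Apm}
A_+=\sup_{r>0}\frac1{r^2}\int_0^r(V_1+V_2)\,t^2\,dt,\qquad A_-=\sup_{r>0}\,r^2\int_r^\infty(V_1+V_2)\,\frac{dt}{t^2},
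\end{equation}
and $A=\max\{A_+,A_-\}$. Building on \cite{DDEV}, she proved that
\begin{equation}\label{old}
\int_{\Rd}V_1|\phi|^2\leq A^2\int_{\Rd}\frac{|\sn\phi|^2}{V_2+\gamma}+\gamma\int_{\Rd}|\phi|^2,\qquad\gamma\geq0.
\end{equation}
From this she obtained a distinguished extension when $w_j\leq c_jV_j$ and $c_1c_2A^2<1$ \cite[Theorem 3.5]{A}. The proof of (\ref{old}) uses partial waves, so both weights must be radial about the same point.

Without radial symmetry the problem has been studied for $w_1=w_2=\mu*|x|^{-1}$, where $\mu$ is a positive measure of finite mass $\nu$. Esteban, Lewin and S\'er\'e \cite{ELS1} constructed the distinguished extension when all atoms of $\mu$ are smaller than $1$; finitely many point charges of size at most $1$ are treated in \cite{DES2}. It was conjectured in \cite{ELS2} that for $\nu\leq1$ the lowest eigenvalue in $(-m,m)$ is at least $m\sqrt{1-\nu^2}$. Ammari and Qiu \cite{AQ} have recently proved this, together with the case of equality. They use the Birman-Schwinger principle and an estimate for the free resolvent between two Coulomb weights, each weight acting in the same way on all four components of the spinor.

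Here we solve the problem for two unrelated charge distributions. Let $V_j=\mu_j*|x|^{-1}$, where $\mu_1,\mu_2$ are arbitrary positive measures with masses $\nu_1,\nu_2$. In Section \ref{sec:Hardy} we prove that if $\nu_1\nu_2\leq1$, then
\begin{equation}\label{new}
\int_{\Rd}V_1|\phi|^2\leq\int_{\Rd}\frac{|\sn\phi|^2}{V_2+\gamma}+\left(\frac{\nu_1}{1+\sqrt{1-\nu_1\nu_2}}\right)^2\gamma\int_{\Rd}|\phi|^2,\qquad\gamma\geq0.
\end{equation}
Neither the constant nor the condition $\nu_1\nu_2\leq1$ can be improved. In particular, (\ref{old}) holds for Coulomb potentials with no symmetry at all. We also show that it fails for general non-radial weights.

Three special cases of (\ref{new}) follow from earlier work. For measures that are radial about a common point it is a rescaled form of (\ref{old}). For proportional measures it is a rescaled form of the eigenvalue bound of \cite{AQ}. For $\gamma=0$ it can be deduced from the massless limit of the resolvent estimate of \cite{AQ}. We use none of these results.

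Inequality (\ref{new}) is linear in $\mu_1$, so $\mu_1$ may be taken to be a point charge. The difficulty is the dependence on $\mu_2$. We write the gradient term as a supremum over a second spinor $\chi$, and we construct a single $\chi$ that works for every position of a point charge $\mu_2$. The resulting estimate is affine in $\mu_2$ and can be averaged. The two centres are compared on confocal ellipsoids. These are the coordinate surfaces of the prolate spheroidal coordinates, which are also used in \cite{AQ}.

In Section \ref{sec:Self-ad} we construct the distinguished extension of $H_V$ for $w_j\leq V_j$. It suffices that $\mu_1(\{x\})\mu_2(\{x\})<1$ for all $x$, with no bound on the total charges. The critical case $\nu_1\nu_2=1$ is covered too, and for $\nu_1\nu_2\leq1$ we find the optimal spectral gap. For general radial weights we replace $A$ by a local constant $\Gamma\leq A$, so that our Theorem \ref{thm:main} contains \cite[Theorem 3.5]{A} for $w_1\geq0$. (The case $w_1\leq0$ of that theorem needs no Hardy inequality and is not considered here.) Section \ref{examples} contains examples.

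\section{Hardy-Dirac estimates}\label{sec:Hardy}

\begin{definition}
We denote by $\mathcal{C}$ the class of functions $V_\mu=\mu*|x|^{-1}$, where $\mu\neq0$ is a finite positive Borel measure on $\Rd$. For $V_j=V_{\mu_j}\in\mathcal{C}$, $j=1,2$, we write $\nu_j=\mu_j(\Rd)$. If $\nu_1\nu_2\leq1$ we set
$$\tau=\sqrt{1-\nu_1\nu_2},\qquad\Lambda=\left(\frac{\nu_1}{1+\tau}\right)^2.$$
The pair is called \emph{concentrated} if $\mu_1$ and $\mu_2$ are multiples of the same Dirac mass.
\end{definition}

The aim of this section is the following theorem.

\begin{thm}\label{thm:Hardy}
Let $V_1,V_2\in\mathcal{C}$ with $\nu_1\nu_2\leq1$, and let $\gamma\geq0$. For every $\phi\in L^2(\Rd,\C^2)$ with $\sn\phi\in L^1_{\rm loc}$,
\begin{equation}\label{hardy}
\int_{\Rd}V_1|\phi|^2\leq\int_{\Rd}\frac{|\sn\phi|^2}{V_2+\gamma}+\Lambda\gamma\int_{\Rd}|\phi|^2.
\end{equation}
Moreover, for $\gamma>0$:
\begin{itemize}
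\item[(i)] if the pair is not concentrated, $V_1$ can be replaced by $V_1+\varpi$ for some bounded function $\varpi$ that is positive almost everywhere;
\item[(ii)] if the pair is concentrated, $\Lambda$ cannot be decreased.
\end{itemize}
For a concentrated pair with $\nu_1\nu_2>1$, inequality (\ref{hardy}) fails whatever constant is put in place of $\Lambda\gamma$.
\end{thm}

We first fix the notation. The inner product of $\C^2$ is $\langle\cdot,\cdot\rangle$, and $\be$ stands for a constant unit spinor. We write $x=r\omega$ with $\omega\in S^2$, and $\av{f}$ for the mean of $f$ over the sphere $|x|=r$. Let
$$\Omega=\sigma\cdot\omega,\qquad L=-ix\times\nabla,\qquad K=1+\sigma\cdot L.$$
The following facts are standard, see \cite[Section 4.6]{T}. The operator $K$ is self-adjoint in $L^2(S^2,\C^2)$, it commutes with rotations, and its spectrum is $\Z\setminus\{0\}$. The eigenvalue $1$ corresponds to the constants. Since $K(K-1)=L^2$, only the eigenvalues $l+1$ and $-l$ occur on spherical harmonics of degree $l$. Finally, $K\Omega=-\Omega K$ and
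\begin{equation}\label{polar}
r\,\sn=\Omega\,(r\partial_r+1-K)=(r\partial_r+1+K)\,\Omega.
\end{equation}

The first lemma expresses the conformal covariance \cite{H} of $K$, which is the Dirac operator of $S^2$. It is also a special case of B\"ar's inequality \cite{B}. We give a direct proof.

\begin{lem}\label{lem:sphere}
Let $z\in\Rd$ and $\ell>|z|$. For every smooth $u:S^2\to\C^2$,
$$(\ell^2-|z|^2)\int_{S^2}\frac{|u|^2}{\ell-z\cdot\omega}\,d\omega\leq\int_{S^2}(\ell-z\cdot\omega)\,|Ku|^2\,d\omega.$$
\end{lem}

\begin{proof}
After a rotation, $z\cdot\omega=|z|\cos\theta$ in the usual angles $(\theta,\varphi)$. By density in $H^1(S^2)$ we may assume that $u$ vanishes near the poles. Put $t=\log\tan(\theta/2)$, so that $\sin\theta=1/\cosh t$ and $\cos\theta=-\tanh t$, and write
$$u=(\sin\theta)^{-1/2}e^{-i\varphi\sigma_3/2}e^{-i\theta\sigma_2/2}\,\widetilde u(t,\varphi).$$
Then $\widetilde u$ ranges over all smooth functions that are compactly supported in $t$ and $2\pi$-antiperiodic in $\varphi$. On $\widetilde u$ the operator $K$ acts as $(\cosh t)K_0$, where $K_0=-i\sigma_2\partial_t+i\sigma_1\partial_\varphi$. Hence the inequality $\|u\|\leq\|Ku\|$ reads
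$$\iint\frac{|\widetilde u|^2}{\cosh t}\,dt\,d\varphi\leq\iint\cosh t\;|K_0\widetilde u|^2\,dt\,d\varphi.$$
Since $K_0$ commutes with translations in $t$, we may replace $\cosh t$ by $\cosh(t+t_0)$ on both sides. For $\tanh t_0=|z|/\ell$ this is the assertion, because $(\ell-z\cdot\omega)\cosh t=(\ell^2-|z|^2)^{1/2}\cosh(t+t_0)$.
\end{proof}

Given a second centre $z\neq0$, we put $R=|z|$, $r_z=|x-z|$, $\omega_z=(x-z)/r_z$ and
$$s^2=\frac{1-\omega\cdot\omega_z}{2},\qquad M=\frac{1-(\sigma\cdot\omega)(\sigma\cdot\omega_z)}{2}=s^2-\frac i2\,\sigma\cdot(\omega\times\omega_z).$$
The matrix $M$ satisfies
\begin{equation}\label{M}
M+M^*=2s^2,\qquad M^*M=s^2,\qquad(1-M)^*(1-M)=1-s^2.
\end{equation}
Let $\cX$ be the space of all $\chi\in H^1(\Rd,\C^2)$ with $\int r|\nabla\chi|^2<\infty$. To $\chi\in\cX$ we associate
\begin{equation}\label{psiyv}
\psi=\Omega\chi,\qquad y=K\psi,\qquad v=r\,\sn\chi.
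\end{equation}
By (\ref{polar}), $\partial_r(r\psi)=v-y$.

\begin{lem}\label{lem:two}
For every $\chi\in\cX$ and $z\neq0$,
$$\Re\int_{\Rd}\frac{\langle y,v-y\rangle}{r}=0\qquad\text{and}\qquad\int_{\Rd}\frac{|\chi|^2}{|x-z|}\leq\int_{\Rd}\frac{|y-Mv|^2}{r}.$$
\end{lem}

\begin{proof}
All the integrals are continuous on $\cX$, so we may take $\chi\in\Cc$. The first expression equals $\frac12\int_0^\infty\partial_r\int_{S^2}\langle r\psi,Kr\psi\rangle\,d\omega\,dr=0$. (This identity is well known, see for instance \cite{CPV}.)

For $\ell>R$, the ellipsoid $r+r_z=\ell$ is the graph
$$r=\rho(\omega):=\frac{\ell^2-R^2}{2(\ell-z\cdot\omega)}.$$
On it we have $z=r\omega-r_z\omega_z$, and hence $\ell-z\cdot\omega=2r_z(1-s^2)$. Therefore
$$T:=\sigma\cdot L\log\rho=\frac{-i\sigma\cdot(\omega\times z)}{\ell-z\cdot\omega}=\frac{s^2-M}{1-s^2}.$$
By (\ref{M}), $M^2=2s^2M-s^2$, so that $(1-M)T=-M$. Let $u(\omega)$ be the value of $r\psi$ at $\rho(\omega)\omega$. The chain rule gives $Ku=r\,(y+T(v-y))$. It follows that $(1-M)Ku=r\,(y-Mv)$, and so
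$$(1-s^2)|Ku|^2=r^2|y-Mv|^2.$$
Lemma \ref{lem:sphere} now states that, with the integrands evaluated on the ellipsoid,
$$\int_{S^2}2r^3|\chi|^2\,d\omega\leq\int_{S^2}2r_zr^2|y-Mv|^2\,d\omega.$$
We integrate this over $\ell>R$ against $d\ell/(\ell^2-R^2)$. For fixed $\omega\neq z/R$, the map $r\mapsto\ell$ is a bijection of $(0,\infty)$ onto $(R,\infty)$, with $d\ell=2(1-s^2)\,dr$ and $\ell^2-R^2=4rr_z(1-s^2)$. Thus $d\ell/(\ell^2-R^2)=dr/(2rr_z)$, and the inequality follows.
\end{proof}

The next proposition is the main step. Its essential feature is that $\chi$ does not depend on $z$.

\begin{pro}\label{pro:key}
Let $0\leq\tau<1$, $c_1=1+\tau$, $c_2=1-\tau$ and $U=c_1/r-1$. For every $\phi\in\Cc$ there is $\chi\in\cX$ such that, for all $z\in\Rd$,
$$Q_z:=\int_{\Rd}\left(2\Re\langle\phi,\sn\chi\rangle-U|\phi|^2-|\chi|^2-\frac{c_2|\chi|^2}{|x-z|}\right)\geq\int_{\Rd}\varpi_z|\phi|^2.$$
Here $\varpi_0=0$ and, with a constant $\varepsilon>0$ depending only on $\tau$,
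$$\varpi_z=\varepsilon\,\frac{R^2}{1+R^2}\,\frac{|c_1-r|}{c_1+r}\,s^2\qquad(z\neq0).$$
\end{pro}

\begin{proof}
\emph{Step 1: the choice of $\chi$.} Let $B=\{r<c_1\}$ and $p=rU=c_1-r$. Define
$$\xi=\frac1{4\pi c_1^2}\int_BU\phi\ \in\C^2,\qquad\psi_0=\Big(\frac r{c_1}\Big)^{\tau-1}e^{c_1-r}\,\xi.$$
Let $G=U\phi$ in $B$ and $G=U\psi_0$ outside $B$. Since $G\in L^1\cap L^2$, the Fourier transform provides a solution $\chi\in H^1$ of $\sn\chi=G$. We use the notation (\ref{psiyv}).

We have $(r\partial_r+1+K)\psi_0=p\psi_0$. By (\ref{polar}), $\psi_1:=\psi-\psi_0$ is annihilated by $r\partial_r+1+K$ outside $B$. Thus $\psi_1=\sum_kr^{-k-1}u_k(\omega)$ there, with $Ku_k=ku_k$. Square integrability excludes $k\leq-1$. The divergence theorem gives $\int_{\partial B}\psi=\int_BG=4\pi c_1^2\xi$, which excludes $k=1$. Hence
\begin{equation}\label{tail}
\psi_1=\sum_{k\geq2}r^{-k-1}u_k(\omega)\qquad\text{for }r>c_1.
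\end{equation}
Outside $B$ the function $\Omega\psi_1$ is harmonic and square integrable, so its gradient is $O(r^{-3})$. Therefore $\chi\in\cX$.

By Fatou's lemma $Q_0\geq\limsup_{z\to0}Q_z$, so from now on we assume $z\neq0$. We apply both parts of Lemma \ref{lem:two} and use (\ref{M}) and $c_1+c_2=2$. This gives $Q_z\geq\int_{\Rd}\cE$, where
\begin{equation}\label{E}
r\cE=2\Re\langle\phi-y,v\rangle-p|\phi|^2+c_1|y|^2-r|\psi|^2+2c_2\Re\langle y,Mv\rangle-c_2s^2|v|^2.
\end{equation}
We will compare the integrals of $\cE$ inside and outside $B$ with the number
$$Z=4\pi c_1^2c_2|\xi|^2.$$

\emph{Step 2: inside $B$.} Here $v=p\phi$ and $p>0$. Put $h=\phi-y-c_2M\phi$. By (\ref{M}),
$$|h|^2=|\phi-y|^2+2c_2\Re\langle y,M\phi\rangle-c_1c_2s^2|\phi|^2.$$
Since $c_1=p+r$, formula (\ref{E}) becomes
\begin{equation}\label{Ein}
\cE=\frac pr\,|h|^2+c_2p\,|M\phi|^2+\big(|y|^2-|\psi|^2\big).
\end{equation}
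The last term has nonnegative spherical means, because $K^2\geq1$. We claim that $\cI:=\int_B\cE$ satisfies
\begin{equation}\label{gain}
Z\leq\frac12\Big(5+\frac{c_1^2}{R^2}\Big)\,\cI.
\end{equation}

Let $\theta$ be the angle between $x$ and $z$, and let $\varrho=\frac32\sin^2\theta$. Then $\av{\varrho}=1$ and $\av{\varrho^2}=\frac65$. For a unit spinor $\be$ put
$$\zeta=(1-\varrho)\be,\qquad g=\frac{\varrho}{s^2}M\be+c_2\zeta.$$
Since $M^*M=s^2$, we have almost everywhere
\begin{equation}\label{split}
\langle\be,\phi\rangle=\langle\zeta,h\rangle+\langle g,M\phi\rangle+\langle\zeta,y\rangle.
\end{equation}
The spinor $\zeta$ is a spherical harmonic of degree $2$, and $\av{|\zeta|^2}=\frac15$. It involves only the eigenvalues $k=3$ and $k=-2$ of $K$, for which $k^2\leq\frac43(k^2-1)$. Hence
$$\big|\av{\langle\zeta,y\rangle}\big|^2\leq\frac4{15}\av{|y|^2-|\psi|^2}.$$
Next, $4s^2(1-s^2)=|\omega\times\omega_z|^2=R^2\sin^2\theta/r_z^2$, so that
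$$\frac1{s^2}=\frac1{s^2(1-s^2)}-\frac1{1-s^2}\leq\frac{6r_z^2}{R^2\varrho}-1.$$
Since $\av{\varrho\,r_z^2}=r^2+R^2$, we obtain
$$\av{|g|^2}=\av{\frac{\varrho^2}{s^2}}+2c_2\av{\varrho(1-\varrho)}+\frac{c_2^2}5\leq\frac{24}5+\frac{6r^2}{R^2}-\frac{c_1c_2}5.$$
Take the mean of (\ref{split}), with $\be$ in the direction of $\av{\phi}$. The Cauchy-Schwarz inequality and (\ref{Ein}) give
$$c_2p\,\big|\av{\phi}\big|^2\leq\Big(\frac{c_2r}5+\av{|g|^2}+\frac{4c_2p}{15}\Big)\av{\cE}\leq\Big(5+\frac{6r^2}{R^2}\Big)\av{\cE},$$
where we used $\frac r5+\frac{4p}{15}\leq\frac{4c_1}{15}$ and $c_1c_2\leq1$. Now $c_1^2\xi=\int_0^{c_1}rp\av{\phi}dr$. A second application of the Cauchy-Schwarz inequality yields
$$c_2c_1^4|\xi|^2\leq\frac{\cI}{4\pi}\int_0^{c_1}p\,\Big(5+\frac{6r^2}{R^2}\Big)dr=\frac{\cI}{4\pi}\,\frac{c_1^2}2\Big(5+\frac{c_1^2}{R^2}\Big),$$
which is (\ref{gain}).

\emph{Step 3: outside $B$.} Put $t=r-c_1>0$. Then $v=-t\psi_0$ and $y=\psi_0+y_1$, where $y_1=K\psi_1$. By (\ref{tail}), $\psi_1$ and $y_1$ have zero spherical means. Since $2+t=r+c_2$, the spherical mean of (\ref{E}) equals that of
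$$t|\phi-\psi_0|^2+c_1|y_1|^2-r|\psi_1|^2-2c_2t\,\Re\langle y_1,M\psi_0\rangle-c_2t(r+c_2)s^2|\psi_0|^2.$$
For the $k$-th term of (\ref{tail}), the ratio of $\int_{B^c}|\psi_1|^2$ to $\int_{B^c}c_1|y_1|^2/r$ is $2/(k(2k-1))$, which is at most $\frac13$. We use the remaining two thirds of $c_1|y_1|^2$ for the cross term:
$$2c_2t\,|\langle y_1,M\psi_0\rangle|\leq\frac{2c_1}3|y_1|^2+\frac{3c_2^2t^2}{2c_1}s^2|\psi_0|^2.$$
Since $c_2+\frac{3c_2}{2c_1}t\leq\frac{3c_2}{2c_1}r$, we conclude that
\begin{equation}\label{out}
\int_{B^c}\cE\geq\int_{B^c}|U|\,|\phi-\psi_0|^2-\mathcal{L},\qquad\mathcal{L}:=c_2\Big(1+\frac{3c_2}{2c_1}\Big)\int_{B^c}t\,s^2|\psi_0|^2.
\end{equation}

The mean $\av{r_z}$ equals $R+r^2/(3R)$ for $r\leq R$ and $r+R^2/(3r)$ for $r\geq R$. Since $\omega\cdot\omega_z=\partial_rr_z$, it follows that
$$S(r):=\av{s^2}=\frac12-\frac r{3R}\quad(r\leq R),\qquad S(r)=\frac{R^2}{6r^2}\quad(r\geq R).$$
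In particular $S$ is decreasing. Let $d=\tau/c_1\in[0,\frac12)$. Then $c_2/c_1=1-2d$ and $(r/c_1)^\tau\leq1+td$. Therefore
\begin{align*}
\frac{\mathcal{L}}{S(c_1)}&\leq Z\Big(\frac52-3d\Big)\int_0^\infty t\,(1+td)^2e^{-2t}\,dt\\
&=Z\Big(\frac58+\frac d2-\frac{9d^2}{16}-\frac{9d^3}8\Big)\leq Z\Big(\frac58+\frac19\Big)\leq\frac34\,Z.
\end{align*}

\emph{Step 4: conclusion.} Let $\lambda=c_1/R$. The product $S(c_1)(5+\lambda^2)$ equals $(\frac12-\frac\lambda3)(5+\lambda^2)$ if $\lambda\leq1$, and $(5+\lambda^2)/(6\lambda^2)$ if $\lambda\geq1$. In both cases it is at most $\frac52$. By (\ref{gain}), $\mathcal{L}\leq\frac34\cdot\frac54\,\cI$, and (\ref{out}) gives
$$Q_z\geq\frac{\cI}{16}+\int_{B^c}|U|\,|\phi-\psi_0|^2\geq0.$$
Finally, $\cI\geq c_2\int_Bps^2|\phi|^2$ by (\ref{Ein}), and $\int_{B^c}|U||\psi_0|^2\leq C_\tau(1+R^{-2})\,\cI$ by (\ref{gain}). Hence
$$\int_Bps^2|\phi|^2+\int_{B^c}|U||\phi|^2\leq C'_\tau(1+R^{-2})\,Q_z,$$
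which implies the stated bound.
\end{proof}

Two more lemmas are needed, here and in Section \ref{sec:Self-ad}. By Hardy's inequality, the first one applies to every $w$ with $0\leq w\leq V_\mu$.

\begin{lem}\label{lem:dense}
Let $w\geq0$ be a function such that $\int w|u|^2\leq C\|u\|_{H^1}^2$ for all $u\in H^1(\Rd)$. Let $\cH_w$ be the space of all $\phi\in L^2(\Rd,\C^2)$ with $\sn\phi\in L^1_{\rm loc}$ and
$$\|\phi\|_w^2:=\int_{\Rd}\frac{|\sn\phi|^2}{1+w}+\int_{\Rd}|\phi|^2<\infty.$$
Then $\cH_w$ is a Hilbert space in which $\Cc$ is dense.
\end{lem}

\begin{proof}
By the Cauchy-Schwarz inequality, $Y=L^2(dx/(1+w))$ embeds continuously in $L^1_{\rm loc}$ and in $H^{-1}$. Completeness follows. Given $\phi\in\cH_w$, the functions $F_n=\mathbf{1}_{\{w\leq n\}}\sn\phi$ belong to $L^2$ and tend to $\sn\phi$ in $Y$. The operator $1+\sn$ is an isomorphism from $H^1$ onto $L^2$ and from $L^2$ onto $H^{-1}$. Hence $\phi_n=(1+\sn)^{-1}(\phi+F_n)$ belongs to $H^1$ and tends to $\phi$ in $L^2$. Moreover, $\sn\phi_n=F_n+\phi-\phi_n$ tends to $\sn\phi$ in $Y$. Thus $H^1$ is dense in $\cH_w$, and so is $\Cc$.
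\end{proof}

\begin{lem}\label{lem:atoms}
Let $w_j\geq n_j/|x-x_0|$ with $n_1,n_2>0$, and let $\kappa,N\geq0$. If
$$\int_{\Rd}w_1|\phi|^2\leq\kappa\int_{\Rd}\frac{|\sn\phi|^2}{w_2}+N\int_{\Rd}|\phi|^2$$
for all $\phi\in\Cc$, then $n_1n_2\leq\kappa$.
\end{lem}

\begin{proof}
Take $x_0=0$ and $\phi=r^{-1}f(k+\log r)\be$, with $f\in\mathcal{C}_c^\infty(\R)$ real. Then $\int|\phi|^2/r=4\pi\int f^2$ and $\int r|\sn\phi|^2=4\pi\int(f^2+f'^2)$, while $\int|\phi|^2\to0$ as $k\to\infty$. Thus $n_1n_2\int f^2\leq\kappa\int(f^2+f'^2)$. The quotient $\int f'^2/\int f^2$ can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hardy}]
The case $\gamma=0$ follows by letting $\gamma\downarrow0$, so let $\gamma>0$. By Lemma \ref{lem:dense} and Fatou's lemma we may assume $\phi\in\Cc$. Dividing (\ref{hardy}) by $\sqrt\Lambda$ replaces $(V_1,V_2,\gamma)$ by $(V_1/\sqrt\Lambda,\sqrt\Lambda\,V_2,\sqrt\Lambda\,\gamma)$. A dilation then changes $\gamma$ and preserves the masses. We may therefore suppose that
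\begin{equation}\label{normal}
\nu_1=c_1=1+\tau,\qquad\nu_2=c_2=1-\tau,\qquad\Lambda=\gamma=1.
\end{equation}

For every $\chi\in H^1$, completing the square and integrating by parts gives
$$\int_{\Rd}\frac{|\sn\phi|^2}{1+V_2}\geq2\Re\int_{\Rd}\langle\phi,\sn\chi\rangle-\int_{\Rd}(1+V_2)|\chi|^2.$$
Fix $x_0\in\Rd$ and take the spinor $\chi$ of Proposition \ref{pro:key}, with the origin moved to $x_0$. We average the conclusion of that proposition over the second centre with respect to the probability measure $\mu_2/c_2$. The result is
$$\int_{\Rd}\frac{|\sn\phi|^2}{1+V_2}+\int_{\Rd}|\phi|^2\geq\int_{\Rd}\left(\frac{c_1}{|x-x_0|}+\int\varpi_{z-x_0}(x-x_0)\,\frac{d\mu_2(z)}{c_2}\right)|\phi|^2\,dx.$$
Averaging over $x_0$ with respect to $\mu_1/c_1$ proves (\ref{hardy}) with $V_1+\varpi$ in place of $V_1$, where
$$\varpi(x)=\frac1{c_1c_2}\iint\varpi_{z-x_0}(x-x_0)\,d\mu_1(x_0)\,d\mu_2(z)\in[0,\varepsilon].$$
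If the pair is not concentrated, then $\mu_1\otimes\mu_2$ gives positive mass to $\{x_0\neq z\}$. By Fubini's theorem, $\varpi>0$ almost everywhere. This proves (i).

For (ii), let $V_j=c_j/r$ and $u=r^{\tau-1}e^{-r}$. Then $u'=-(1+V_2)u$ and
$$-\operatorname{div}\frac{\nabla u}{1+V_2}=u'+\frac{2u}r=(V_1-1)u.$$
Let $\eta_n(r)$ be $0$ for $r\leq n^{-2}$, $1$ for $r\geq n^{-1}$, and affine in $\log r$ in between. For $\phi_n=\eta_nu\,\be\in H^1$, an integration by parts gives
\begin{equation}\label{null}
\int_{\Rd}\frac{|\sn\phi_n|^2}{1+V_2}+\int_{\Rd}(1-V_1)|\phi_n|^2=\int_{\Rd}\frac{|\eta_n'|^2u^2}{1+V_2}\leq\frac{4\pi}{c_2\log n}.
\end{equation}
Since $\phi_n\to u\be\neq0$ in $L^2$, (ii) follows. The last assertion of the theorem is a consequence of Lemma \ref{lem:atoms}.
\end{proof}

In the normalization of (\ref{old}) the theorem takes the following form.

\begin{cor}\label{cor:Hardy}
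For all $V_1,V_2\in\mathcal{C}$, $\gamma\geq0$ and $\phi$ as in Theorem \ref{thm:Hardy},
$$\int_{\Rd}V_1|\phi|^2\leq C\int_{\Rd}\frac{|\sn\phi|^2}{V_2+\gamma}+\gamma\int_{\Rd}|\phi|^2,\qquad C=\begin{cases}\frac14(\nu_1+\nu_2)^2,&\nu_1\geq\nu_2,\\ \nu_1\nu_2,&\nu_1\leq\nu_2.\end{cases}$$
For a concentrated pair and $\gamma>0$ this constant is optimal.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:Hardy} to $V_1/\sqrt C$, $V_2/\sqrt C$ and $\gamma/\sqrt C$. The inequality holds if $C\geq\nu_1\nu_2$ and $\nu_1\leq\sqrt C+\sqrt{C-\nu_1\nu_2}$. For a concentrated pair and $\gamma>0$ these conditions are also necessary. The stated $C$ is the least number satisfying them.
\end{proof}

\begin{remark}
If $\mu_1$ and $\mu_2$ are radial, then $rV_j(r)$ increases to $\nu_j$, and so $A_+=A_-=(\nu_1+\nu_2)/2$. Thus, within $\mathcal{C}$, Corollary \ref{cor:Hardy} removes the symmetry assumption from (\ref{old}) with no loss in the constant. Example \ref{ex:counter} shows that this is not possible for general weights.
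\end{remark}

\section{Self-adjointness and the Spectral Gap}\label{sec:Self-ad}

In this section $w_1$ is a nonnegative locally integrable function or a positive Radon measure, and $w_2$ is a function as in Lemma \ref{lem:dense}. The construction rests on the inequality
\begin{equation}\label{H}
\int_{\Rd}w_1|\phi|^2\leq\kappa\int_{\Rd}\frac{|\sn\phi|^2}{2+w_2}+N\int_{\Rd}|\phi|^2,\qquad\phi\in\Cc,
\end{equation}
with some $0<\kappa\leq1$ and $N\geq0$.

As in \cite{BDE,ELS1}, it is enough to check (\ref{H}) locally. Let $(\eta_i)$ be a locally finite family of smooth real functions such that $\sum\eta_i^2=1$ and $\sum|\nabla\eta_i|^2$ is bounded. Then
$$\sum_i|\sn(\eta_i\phi)|^2=|\sn\phi|^2+\sum_i|\nabla\eta_i|^2|\phi|^2.$$
So if (\ref{H}) holds for all the $\eta_i\phi$, it holds for $\phi$ with the same $\kappa$ and a larger $N$.

\begin{pro}\label{pro:coulomb}
Let $0\leq w_j\leq V_{\mu_j}\in\mathcal{C}$, $j=1,2$.
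\begin{itemize}
\item[(a)] If $\mu_1(\{x\})\mu_2(\{x\})<1$ for every $x$, then (\ref{H}) holds with some $\kappa<1$. For $w_j=V_{\mu_j}$ the converse is also true.
\item[(b)] If there is $\delta>0$ such that $\mu_1(B)\mu_2(B)\leq1$ for all balls $B$ of radius $\delta$, then (\ref{H}) holds with $\kappa=1$.
\end{itemize}
\end{pro}

\begin{proof}
In case (a) there are $\delta>0$ and $\kappa\in(0,1)$ such that $\mu_1(B)\mu_2(B)\leq\kappa$ for all balls of radius $\delta$. Otherwise there would be balls $B_n$ of radius $1/n$ with $\mu_1(B_n)\mu_2(B_n)>1-1/n$. Their centres are bounded because the measures are finite, and an accumulation point $x$ would satisfy $\mu_1(\{x\})\mu_2(\{x\})\geq1$. In case (b) put $\kappa=1$.

Let $\mu_j'$ be the restriction of $\mu_j$ to a ball of radius $\delta$. On the concentric ball $B'$ of radius $\delta/2$ we have $w_j\leq V_{\mu_j'}+2\nu_j/\delta$. Apply Theorem \ref{thm:Hardy} to $\mu_1'/\kappa$ and $\mu_2'$ with $\gamma=2+2\nu_2/\delta$; a restriction that vanishes is first replaced by a small point mass. Since $\Lambda\leq\nu_1^2/\kappa^2$, this gives (\ref{H}) for $\phi$ supported in $B'$, with $N$ independent of the ball. A partition of unity yields (\ref{H}) in general. The converse in (a) follows from Lemma \ref{lem:atoms}.
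\end{proof}

We turn to the radial weights of \cite{A}. Let $V_1$ be a positive measure and $V_2$ a nonnegative function on $(0,\infty)$ for which the constants (\ref{Apm}) are finite. We regard them as radial weights on $\Rd$. Writing $|u|^2$ as the integral of its radial derivative gives $\int V_2|u|^2\leq2A\int|u||\nabla u|$, so Lemma \ref{lem:dense} applies to $V_2$. For a bounded interval $I\subset(0,\infty)$, let $\Gamma_I$ be the larger of the norms of
$$T_+h(r)=\int_r^\infty\frac rt\,h(t)V_2(t)\,dt,\qquad T_-h(r)=\int_0^r\frac tr\,h(t)V_2(t)\,dt$$
as operators from $L^2(I,V_2)$ to $L^2(I,V_1)$. These are classical weighted Hardy operators, see \cite{M}. We define
$$\Gamma=\lim_{\delta\to0}\ \sup_{|I|\leq\delta}\Gamma_I.$$

\begin{pro}\label{pro:radial}
We have $\Gamma\leq A$. If $0\leq w_j\leq V_j$ and $\Gamma<1$, then (\ref{H}) holds with some $\kappa<1$. Conversely, if $w_j=V_j$ are functions and $V_2$ is bounded outside every neighbourhood of the origin, then (\ref{H}) implies $\Gamma^2\leq\kappa$.
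\end{pro}

\begin{proof}
Let $h\geq0$ be bounded with compact support in $(0,\infty)$, and let $f=T_\pm h$. Write $(r^{\mp1}f)^2$ as the integral of its derivative and use Fubini's theorem. This gives
$$\int_0^\infty(V_1+V_2)f^2\leq2A_\pm\int_0^\infty fhV_2\leq\int_0^\infty V_2f^2+A^2\int_0^\infty h^2V_2.$$
Hence $\Gamma_I\leq A$ for all $I$.

Now let $\phi\in\Cc$ vanish at all $x\neq0$ with $|x|\notin I$. Let $\phi_k$ be its component in the eigenspace $K=k$, and put $f=r\phi_k$ and $F=\partial_rf-kf/r$. By (\ref{polar}), $F$ is the corresponding component of $r\Omega\,\sn\phi$. We have
$$f(r)=-\int_r^\infty\Big(\frac rt\Big)^kF\,dt\quad(k\geq1),\qquad f(r)=\int_0^r\Big(\frac tr\Big)^{|k|}F\,dt\quad(k\leq-1).$$
These kernels are largest for $|k|=1$. As kernels of operators from $L^2(I,dt)$ to $L^2(I,V_1)$, they have Hilbert-Schmidt norm at most $(A|I|)^{1/2}$. Write $\|F(t)\|=V_2h+2h$, the norm being that of $L^2(S^2)$, and estimate the two terms separately. By the Cauchy-Schwarz inequality,
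$$\int_IV_1\|f\|^2\leq\big(\Gamma_I^2+2A|I|\big)\int_I\frac{\|F\|^2}{V_2+2}.$$
Summing over $k$ and using a radial partition of unity, we obtain (\ref{H}) for every $\kappa>\Gamma^2$.

For the converse, let $h$ be bounded with compact support in $(0,\delta)$. We apply (\ref{H}) to $\phi=r^{-1}(T_+h)\be$ and to $\phi=r^{-1}(T_-h)\Omega\be$. Both belong to $H^1$ and satisfy $|\sn\phi|=|h|V_2/r$. Moreover, $|T_\pm h|^2\leq A\min\{1,\delta^2/r^2\}\int|h|^2V_2$. It follows that $\Gamma_{(0,\delta)}^2\leq\kappa+2NA\delta$. A short interval $I$ that is not contained in $(0,\delta)$ lies in $(\delta/2,\infty)$, and then $\Gamma_I^2\leq A|I|\sup_{r>\delta/2}V_2$. Letting first $|I|$ and then $\delta$ tend to zero gives $\Gamma^2\leq\kappa$.
\end{proof}

\begin{remark}
Replacing $V_j$ by $c_jV_j$ multiplies $\Gamma^2$ by $c_1c_2$. Hence the hypothesis $w_j\leq c_jV_j$, $c_1c_2A^2<1$ of \cite[Propositions 3.2 and 3.3]{A} implies the hypothesis of Proposition \ref{pro:radial}.
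\end{remark}

Write $D=-i\sn$, and let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$. For $a\in\R$, $b>0$ and $\eta,\phi\in\Cc$ define
\begin{equation}\label{q}
q_{a,b}(\eta,\phi)=\Big(D\eta,\frac{D\phi}{b+w_2}\Big)+a\,(\eta,\phi)-\int_{\Rd}w_1\langle\eta,\phi\rangle.
\end{equation}
We abbreviate $q_{a,b}(\phi)=q_{a,b}(\phi,\phi)$ and $P(\phi)=\|\phi\|^2+\|D\phi/(1+w_2)\|^2$. Assuming (\ref{H}), let $\cH$ be the completion of $\Cc$ for the norm $\|\phi\|_{\cH}^2=q_{N+1,1}(\phi)$. Different admissible values of $N$ give equivalent norms.

\begin{pro}\label{pro:space}
Assume (\ref{H}), and that either $\kappa<1$ or $w_1,w_2\in L^2_{\rm loc}$. Then $\cH$ is a subspace of $L^2(\Rd,\C^2)$, and $D\phi\in L^1_{\rm loc}$ for $\phi\in\cH$. The forms $q_{a,b}$ extend continuously to $\cH$, formula (\ref{q}) holds for $\eta\in\Cc$ and $\phi\in\cH$, and
\begin{equation}\label{P}
P(\phi)\leq2\|\phi\|_{\cH}^2,\qquad\big|\,q_{a,b}(\phi)-\|\phi\|_{\cH}^2\big|\leq C_{a,b}\,P(\phi).
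\end{equation}
If $\kappa<1$, then $\cH$ coincides with $\cH_{w_2}$, which is the space used in \cite{A}.
\end{pro}

\begin{proof}
We have
$$\frac1{1+w_2}-\frac\kappa{2+w_2}\geq\max\Big\{\frac{1-\kappa}{1+w_2},\frac1{2(1+w_2)^2}\Big\},$$
and $|(b+w_2)^{-1}-(1+w_2)^{-1}|\leq C_b(1+w_2)^{-2}$. Together with (\ref{H}), this gives (\ref{P}) for test functions.

If $\kappa<1$, it also shows that $\|\cdot\|_{\cH}$ and $\|\cdot\|_{w_2}$ are equivalent, so $\cH=\cH_{w_2}$ by Lemma \ref{lem:dense}. By (\ref{H}), the identity on $\Cc$ extends to a bounded map from $\cH$ to $L^2(w_1)$. This defines $w_1\phi$ when $w_1$ is a measure, and the remaining assertions follow by continuity.

Now let $w_1,w_2\in L^2_{\rm loc}$, and let $(\phi_n)$ be a Cauchy sequence of test functions. By (\ref{P}), $\phi_n\to\phi$ and $D\phi_n/(1+w_2)\to g$ in $L^2$. Then $D\phi_n\to(1+w_2)g$ in $L^1_{\rm loc}$, so $D\phi=(1+w_2)g$. For a test function $\eta$ we have $w_1\eta\in L^2$, and hence $q_{a,b}(\eta,\phi_n)$ tends to the right-hand side of (\ref{q}). If $\phi=0$, the limit of $(\phi_n)$ in $\cH$ is therefore orthogonal to $\Cc$, so it is zero. Thus $\cH$ embeds in $L^2$, and the rest again follows by continuity.
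\end{proof}

Following \cite{EL,A}, we let $\cD$ be the set of all $(\phi,\chi)\in\cH\times L^2(\Rd,\C^2)$ for which
$$D\chi-w_1\phi\in L^2(\Rd,\C^2)\qquad\text{and}\qquad D\phi-w_2\chi\in L^2(\Rd,\C^2).$$
The first expression is a distribution, and the second is a function defined almost everywhere. Our main result on $H_V$ is the following.

\begin{thm}\label{thm:main}
Assume that $w_1,w_2\geq0$ satisfy one of these conditions:
\begin{itemize}
\item[(a)] $w_j\leq V_{\mu_j}\in\mathcal{C}$, and $\mu_1(\{x\})\mu_2(\{x\})<1$ for all $x\in\Rd$;
\item[(b)] $w_j\leq V_{\mu_j}\in\mathcal{C}$, and $\mu_1(B)\mu_2(B)\leq1$ for all balls of some fixed radius;
\item[(c)] $w_j\leq V_j$, where $V_1,V_2$ are radial with $A<\infty$ and $\Gamma<1$.
\end{itemize}
Then $H_V$ is self-adjoint on $\cD$, and in cases (a) and (c) we have $\cH=\cH_{w_2}$. If $w_1,w_2\in L^2_{\rm loc}$, as is automatic in cases (a) and (b), no other self-adjoint extension of $H_V$ from $\Ccc$ has its domain in $\cH\times L^2(\Rd,\C^2)$.

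If $w_j\leq V_{\mu_j}$ and $\nu_1\nu_2\leq1$, then $H_V$ has no spectrum in $(-m,E_*)$, where
$$E_*=m\,\frac{1-\Lambda}{1+\Lambda}=m\,\frac{(1+\sqrt{1-\nu_1\nu_2})^2-\nu_1^2}{(1+\sqrt{1-\nu_1\nu_2})^2+\nu_1^2}.$$
If moreover $w_j=V_{\mu_j}$, then $E_*$ is an eigenvalue if and only if the pair is concentrated.
\end{thm}

\begin{proof}
The self-adjointness argument is that of \cite{EL,A}. Propositions \ref{pro:coulomb} and \ref{pro:radial} show that Proposition \ref{pro:space} applies. For $a\in\R$ and $b>0$ consider on $\cD$ the operator
$$H_{a,b}=\begin{pmatrix}a-w_1&D\\D&-b-w_2\end{pmatrix}.$$
It differs from $H_V$ by a constant Hermitian matrix, and $H_V-E=H_{m-E,m+E}$. Let $F=(F_1,F_2)\in L^2(\Rd,\C^4)$. By Proposition \ref{pro:space}, a pair $(\phi,\chi)\in\cH\times L^2$ belongs to $\cD$ and solves $H_{a,b}(\phi,\chi)=F$ if and only if
\begin{equation}\label{solve}
\chi=\frac{D\phi-F_2}{b+w_2},\qquad q_{a,b}(\eta,\phi)=(\eta,F_1)+\Big(\frac{D\eta}{b+w_2},F_2\Big)
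\end{equation}
for all $\eta\in\Cc$. By (\ref{P}) and density, one may equivalently take all $\eta\in\cH$.

Suppose that $q_{a,b}$ is coercive on $\cH$. Then the Riesz representation theorem and (\ref{P}) show that (\ref{solve}) has a unique solution, and that $\|(\phi,\chi)\|\leq C\|F\|$. Taking $\eta=\phi$ gives
$$(\phi,F_1)+(\chi,F_2)=q_{a,b}(\phi)-\int_{\Rd}\frac{|F_2|^2}{b+w_2}\in\R.$$
Hence $H_{a,b}$ is the inverse of a bounded, injective, self-adjoint operator. It is therefore self-adjoint, and $0$ is not in its spectrum. This applies to $(a,b)=(N+1,1)$, so $H_V$ is self-adjoint.

If $w_1,w_2\in L^2_{\rm loc}$, then $\Ccc\subset\cD$. Any self-adjoint extension of $H_V$ from $\Ccc$ acts in the sense of distributions. If its domain lies in $\cH\times L^2$, that domain is contained in $\cD$, and the two self-adjoint operators coincide.

Now let $w_j\leq V_{\mu_j}$ and $\nu_1\nu_2\leq1$, so that (b) holds. Put $q_*=q_{m-E_*,m+E_*}$. Since $m-E_*=\Lambda(m+E_*)$, Theorem \ref{thm:Hardy} gives $q_*\geq0$ on $\cH$. For $-m<E<E_*$,
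$$q_{m-E,m+E}(\phi)=q_*(\phi)+(E_*-E)\int_{\Rd}\left(|\phi|^2+\frac{|D\phi|^2}{(m+E+w_2)(m+E_*+w_2)}\right).$$
The right-hand side is at least $cP(\phi)$ with $c>0$. By (\ref{P}) the form is coercive, so $E$ is not in the spectrum.

Finally, let $w_j=V_{\mu_j}$. By (\ref{solve}) and $q_*\geq0$, the number $E_*$ is an eigenvalue exactly when $q_*(\phi)=0$ for some nonzero $\phi\in\cH$. If the pair is not concentrated, this is impossible, because Theorem \ref{thm:Hardy}(i) gives $q_*(\phi)\geq\int\varpi|\phi|^2$ on $\cH$. If it is concentrated, we pass to the normalization (\ref{normal}), which changes $P$ into an equivalent quantity. The functions $\phi_n\in H^1\subset\cH$ of (\ref{null}) satisfy $q_*(\phi_n)\to0$ and $\phi_n\to u\be$ in $L^2$. Again by (\ref{null}),
$$\frac{\sn\phi_n}{1+V_2}=\Big(\frac{\eta_n'}{1+V_2}-\eta_n\Big)u\,\Omega\be\longrightarrow-u\,\Omega\be\qquad\text{in }L^2.$$
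Since $q_*^{1/2}$ is a seminorm, (\ref{P}) shows that $(\phi_n)$ converges in $\cH$. Its limit $u\be$ satisfies $q_*(u\be)=0$.
\end{proof}

\section{Some Examples}\label{examples}

\subsection{Let $w_1=w_2=V_\mu$ with $\nu=\mu(\Rd)\leq1$}

Here $\Lambda=(1-\tau)/(1+\tau)$, so $E_*=m\sqrt{1-\nu^2}$. If $\mu$ has no atom of mass $1$, then $\cD$ is the domain described in \cite{ELS1}. Theorem \ref{thm:main} says that every eigenvalue in $(-m,m)$ is at least $m\sqrt{1-\nu^2}$, and that this value occurs only for a point charge. This is the bound conjectured in \cite{ELS2} and first proved in \cite{AQ}.

\subsection{Let $V=\mu_e*|x|^{-1}+\beta\,(\mu_s*|x|^{-1})$ with $|\mu_s|\leq\mu_e$}

This is the sum of an electrostatic and a Lorentz scalar potential. The signed measure $\mu_s$ need not be proportional to the finite measure $\mu_e$. Let $\nu_e$ and $\nu_s$ be the total charges, and assume $|\nu_s|<\nu_e$. We take $\mu_1=\mu_e+\mu_s$ and $\mu_2=\mu_e-\mu_s$. The distinguished extension exists if $\mu_e(\{x\})^2-\mu_s(\{x\})^2<1$ for all $x$. For finitely many point charges, equality is allowed by (b). If $\nu_e^2-\nu_s^2\leq1$, the lowest possible energy in the gap is $E_*$, and it is attained only when both distributions sit at one point.

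In particular, $w_j\leq\nu_j/|x|$ is admissible for $\nu_1\nu_2\leq1$, whereas \cite[Section 4.1]{A} requires $\nu_1\nu_2<1$.

\subsection{Let $w_1=a\delta_{|x|=R}$ and $0\leq w_2\leq\nu/|x|$}

In \cite[Section 4.2]{A} self-adjointness is obtained for $a\nu<4/9$. For $V_1=a\delta_R$ and $V_2=\nu/r$ we have $\Gamma_I=0$ unless $R\in I$. If $R\in I$ and $|I|<R$, then $\Gamma_I^2\leq a\nu|I|/(R-|I|)$. Thus $\Gamma=0$, and $H_V$ is self-adjoint on $\cD$ for all $a,\nu>0$.

\subsection{Let $V_1=(1+\epsilon\cos\theta)/|x|$ and $V_2=(1-\epsilon\cos\theta)/|x|$}\label{ex:counter}

Here $\cos\theta=x_3/|x|$ and $0<\epsilon<1$. Both weights have spherical mean $1/r$, and $V_1+V_2=2/r$, so $A=1$. Nevertheless (\ref{old}) fails for every $\gamma\geq0$.

To see this, take $\be=(1,0)$ and $\phi=r^{-1}f(k+\log r)(1+\Omega)\be$, with $f\in\mathcal{C}_c^\infty(\R)$ real. By (\ref{polar}), $r^2\sn\phi=f'(1+\Omega)\be+f(1-\Omega)\be$. The two terms are pointwise orthogonal, and $|(1\pm\Omega)\be|^2=2(1\pm\cos\theta)$. Let $k\to\infty$ and then $\int f'^2/\int f^2\to0$. Inequality (\ref{old}) would give
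$$1+\frac\epsilon3\leq\frac12\int_{-1}^1\frac{1-t}{1-\epsilon t}\,dt=\int_0^1\frac{1-\epsilon t^2}{1-\epsilon^2t^2}\,dt<1,$$
which is false. So radial symmetry cannot simply be dropped from (\ref{old}). In Theorem \ref{thm:Hardy} its role is taken over by the positivity of the measures $\mu_j$, that is, by the superharmonicity of the weights.

\end{document}
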